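\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The best simple bounds for ratios of modified Bessel functions as tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Segura's theorem on the best bounds
$(\alpha+\sqrt{\beta^2+\gamma^2x^2})/x$ for $I_{\nu-1}(x)/I_\nu(x)$ and
$K_{\nu+1}(x)/K_\nu(x)$: a function of this form which is tangent to the ratio at a point
$x_*>0$ and sharp at $0^+$ or at $+\infty$ bounds the ratio for all $x>0$, with equality only
at $x_*$. When $x$ times the ratio is taken as the independent variable, each of the four
families of bounds becomes the family of tangent lines of a convex or concave function. The
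convexity follows in all four cases from three differentiations of one Riccati equation. The
monotonicity of the coefficients and their limits as $x_*\to0^+$ and $x_*\to+\infty$ are
obtained from the same argument.
\end{abstract}

{\bf Keywords:} Modified Bessel functions, ratios, best bounds, convexity.

{\bf MSC2020:} 33C10, 26D07, 26A51.

\section{Introduction}

Since the work of Amos \cite{Amos}, the usual elementary estimates for
$I_{\nu-1}(x)/I_\nu(x)$ and $K_{\nu+1}(x)/K_\nu(x)$ have had the form
\begin{equation}\label{type}
B(\alpha,\beta,\gamma,x)=\frac{\alpha+\sqrt{\beta^2+\gamma^2x^2}}{x},\qquad \beta,\gamma\ge0 .
\end{equation}
Segura \cite{Seg} determined the best of them around any given $x_*>0$. Tangency at $x_*$ fixes
two of the three coefficients, and sharpness at $0^+$ or at $+\infty$ fixes the third. His
theorem says that, for suitable $\nu$, the two functions so obtained enclose the ratio on the
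whole positive axis. The one which is sharp at $0^+$ is the upper bound for the first kind ratio
and the lower bound for the second kind ratio.

We give a new proof, based on the following observation. The equation
$y=\alpha+\sqrt{\beta^2+\gamma^2x^2}$ makes $x^2$ a quadratic polynomial in $y$, and a sharpness
condition prescribes either its leading coefficient or one of its roots. What remains free is a
straight line. The theorem is therefore a statement about tangent lines, and it suffices to
find the sign of two second derivatives. Both kinds of Bessel functions are treated at once.
We use only their differential equation, their recurrence relations and their standard
expansions; no previously known bound is needed.

The paper is organized as follows. Section \ref{review} describes the earlier proofs. In section
\ref{inverse} we change the variable and prove the two convexity properties. In section
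\ref{best} we deduce the bounds, and the complete statement is collected in Theorem \ref{main}.
The expansions are listed in the Appendix.

\section{Review of previous results}\label{review}

The tangent lower bounds for the first kind ratio are due to Hornik and Gr\"un
\cite[Theorem 10]{HG}, and the other three families to Segura. The four results are Theorems
10--13 of \cite{Seg}, and they are summarized in its Theorem 14 (we follow the numbering of the
arXiv version). The proof there goes case by case and has three stages. An explicit family of
nearly optimal bounds is constructed by making a discriminant vanish. One coefficient is then
moved until the bound touches the ratio. Finally, the roots of an auxiliary quadratic are
followed in order to show that the contact point is unique and covers $(0,+\infty)$
monotonically. We know of no other proof of the complete theorem. None of these stages is
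needed below; in particular, we neither use nor reprove the explicit families.

Two of our ingredients are well established. The comparison of $x^2$ with a quadratic polynomial
in $xI_{\nu-1}(x)/I_\nu(x)$ goes back to Simpson and Spector \cite{SS}, and Yang and Zheng
\cite{YZ} obtained bounds of the form (\ref{type}) from the monotonicity of the quotient of these
two quantities. Carrying a sign away from an endpoint by means of a first order equation is the
basic method of \cite{HG,RS,Seg,SS}; see the survey \cite{Sur}. Our contribution is to apply this
method to the successive derivatives of the inverse function, rather than to the error of a
proposed bound.

\section{Convexity properties of the inverse function}\label{inverse}

Throughout the paper we are in one of the following two cases:
$$
\begin{array}{llll}
\e=1: & Z_\nu=I_\nu, & h(x)=I_{\nu-1}(x)/I_\nu(x), & \nu\ge0;\\[2pt]
\e=-1: & Z_\nu=K_\nu, & h(x)=K_{\nu+1}(x)/K_\nu(x), & \nu>1/2 .
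\end{array}
$$
We write
$$
\kappa=\nu+\e/2>0,\qquad m=\nu^2-1/4,\qquad p=\max\{\nu+\e,0\}.
$$
By the \emph{initial end} of $(0,+\infty)$ we mean $0^+$ if $\e=1$ and $+\infty$ if $\e=-1$.

\begin{lemma}\label{sign}
Let $\e rf'+af=g$ on $(0,+\infty)$, where $r>0$ and $a$ are continuous. Then there is a positive
function $\mu$ such that $\e(\mu f)'$ has the sign of $g$ at every point. In particular, if
$g\ge0$ and $f>0$ near the initial end, then $f>0$ everywhere.
\end{lemma}

\begin{proof}
With $\mu=\exp(\e\int a/r)$ we have $\e(\mu f)'=\mu g/r$.
\end{proof}

\subsection{The change of variable}

Using the recurrence and derivative formulas \cite[10.29.1--2]{NIST}, set
$$
u=xh(x)-2\nu=x\frac{Z_{\nu+\e}(x)}{Z_\nu(x)},\qquad
w=u+\nu=\e x\frac{Z'_\nu(x)}{Z_\nu(x)},\qquad D=x\frac{du}{dx}.
$$
The modified Bessel equation becomes the Riccati equation
\begin{equation}\label{ric}
\e D=x^2+\nu^2-w^2=x^2-u(u+2\nu).
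\end{equation}
Differentiating, $\e x\,dD/dx+2wD=2x^2$. By (\ref{inf}) and (\ref{zeroI}), $D>0$ near the initial
end, so $D>0$ everywhere by Lemma \ref{sign}. Since $u(0^+)=0$ and $u(+\infty)=+\infty$, the map
$x\mapsto u$ is an increasing diffeomorphism of $(0,+\infty)$.

From now on $u$ is the independent variable and primes denote $d/du$. We define
$$
T(u)=x^2,\qquad V(u)=T(u)/u,\qquad E(u)=u+\kappa-D .
$$
Then (\ref{ric}) can be written in either of the forms
\begin{equation}\label{TE}
T=(u+\kappa)^2-m-\e E,\qquad V=u+2\kappa+\e\,\frac{\kappa-E}{u}.
\end{equation}
The bounds which are sharp at $+\infty$ will be the tangent lines of $E$, and those which are
sharp at $0^+$ will be the tangent lines of $V$.

\subsection{Signs of the derivatives}

Let $f_k=(-1)^kE^{(k)}$. Part 2 of the next lemma is needed only for orders $\nu<1/2$.

\begin{lemma}\label{key}
\begin{enumerate}
\item If $\nu\ge1/2$, then $f_0,f_1,f_2,f_3$ are positive on $(0,+\infty)$.
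\item If $\e=1$ and $0\le\nu<1/2$, there are $0<c_0\le c_1\le c_2\le+\infty$ such that, for
$k=0,1,2$, $f_k>0$ on $(0,c_k)$ and $f_k<0$ on $(c_k,+\infty)$. Moreover $f_3>0$ on $(0,c_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives $DT'=2T$. Substituting (\ref{TE}) and $D=u+\kappa-E$ we get the first of
the equations
\begin{align}
\e Df_0'+(2w-\e)f_0&=2m,\label{e0}\\
\e Df_1'+(2w+\e f_1)f_1&=2f_0,\label{e1}\\
\e Df_2'+(2w+\e+3\e f_1)f_2&=4f_1,\label{e2}\\
\e Df_3'+(2w+2\e+4\e f_1)f_3&=3T''f_2.\label{e3}
\end{align}
Each of the others is obtained by differentiating the preceding one, using $w'=1$, $D'=1+f_1$,
$f_k'=-f_{k+1}$ and $T''=2-\e f_2$.

All four functions are positive near the initial end. Indeed, (\ref{inf}) gives, for both values
of $\e$,
\begin{equation}\label{finf}
f_k=k!\,m\,x^{-k-1}+{\cal O}(x^{-k-2}),\qquad x\to+\infty ,
\end{equation}
which settles the case $\e=-1$, where $m>0$. If $\e=1$, then by (\ref{zeroI}) $T$ is analytic at
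$u=0$ with $T(0)=0$, $T'(0)=2\nu+2$. So $f_0(0)=\kappa$, $f_1(0)=1$ and $D(0)=0$ by (\ref{TE}).
Putting $u=0$ in (\ref{e2}) and (\ref{e3}) we find
\begin{equation}\label{fzero}
f_2(0)=\frac{2}{\nu+2},\qquad T''(0)=\frac{2(\nu+1)}{\nu+2},\qquad f_3(0)>0 .
\end{equation}

If $\nu\ge1/2$ then $m\ge0$, and Lemma \ref{sign} applied to (\ref{e0}), (\ref{e1}), (\ref{e2})
gives in turn $f_0>0$, $f_1>0$, $f_2>0$. In this case we put $c_2=+\infty$.

If $\nu<1/2$ then $m<0$. With $\mu_k$ the integrating factor for $f_k$, the function $\mu_0f_0$
is strictly decreasing, which gives $c_0$. Then $\mu_1f_1$ increases on $(0,c_0)$ and strictly
decreases afterwards, which gives $c_1\ge c_0$. In the same way $\mu_2f_2$ gives $c_2\ge c_1$.

It remains to treat $f_3$. If $\e=-1$, then $T''=2+f_2>0$ and Lemma \ref{sign} applies to
(\ref{e3}). If $\e=1$, suppose that $f_3$ has a first zero $c<c_2$. On $(0,c)$ we have
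$T'''=f_3>0$, hence $T''>T''(0)>0$, and the right-hand side of (\ref{e3}) is positive. So
$\mu_3f_3$ is positive and increasing on $(0,c)$ and cannot vanish at $c$.
\end{proof}

\begin{corollary}\label{Vconv}
$\e V''>0$ on $(0,+\infty)$.
\end{corollary}

\begin{proof}
Expand $T(0^+)=0$ about $u$ by Taylor's formula with Lagrange's remainder, which at the endpoint
$0$ requires only continuity. For some $\xi\in(0,u)$,
$$
u^3V''=2T-2uT'+u^2T''=\tfrac13u^3T'''(\xi)=\tfrac13\e u^3f_3(\xi).
$$
This proves the claim unless $\nu<1/2$ and $u>c_2$. In that case $f_0,f_1,f_2$ are negative at
$u$, and (\ref{TE}) gives $u^3V''=2\kappa-2f_0-2uf_1-u^2f_2>0$.
\end{proof}

\section{Best possible bounds}\label{best}

Fix $x_*>0$ and let $u_*=u(x_*)$. A function $B$ of the form (\ref{type}) is \emph{tangent} to $h$
at $x_*$ if their values and first derivatives agree there. This forces $\gamma>0$, because
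$du/dx>0$. We call $B$ \emph{sharp at $+\infty$} if $\gamma=1$, and \emph{sharp at $0^+$} if
$\alpha+\beta=2\nu$. For $\nu>0$ these conditions say exactly that $h/B\to1$ at the corresponding
end. For $\nu=0$, the condition $\alpha+\beta=0$ is the one used in \cite[Theorem 12]{Seg}.

\begin{lemma}\label{parab}
Let $\gamma>0$ and $Q(u)=\left((u+2\nu-\alpha)^2-\beta^2\right)/\gamma^2$. If $B$ is tangent to
$h$ at $x_*$, then $Q$ is tangent to $T$ at $u_*$. If $\alpha\le2\nu$, the converse holds, and
$h-B$ has the sign of $Q-T$ at every point.
\end{lemma}

\begin{proof}
Factoring a difference of squares,
$$
\gamma^2(Q-T)=x\,(h-B)\left(u+2\nu-\alpha+\sqrt{\beta^2+\gamma^2x^2}\right),
$$
and the last factor is positive if $\alpha\le2\nu$.
\end{proof}

We will use the positive function $s=T'/2=T/D$. By (\ref{ric}), $s=\e V/(V-u-2\nu)$. Since
$V(0^+)=2p$ by (\ref{Vzero}), it follows that
\begin{equation}\label{szero}
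s(0^+)=p .
\end{equation}

\subsection{Best bounds which are sharp at {\boldmath $x=+\infty$}}

\begin{theorem}\label{thinf}
Let $\nu\ge1/2$ if $\e=1$ and $\nu>1/2$ if $\e=-1$. Exactly one function $B$ is sharp at $+\infty$
and tangent to $h$ at $x_*$, and it satisfies $\e(h-B)>0$ for all positive $x\ne x_*$.
As $x_*$ increases from $0$ to $+\infty$, $\alpha$ goes from $2\nu-p$ to $\nu-\e/2$ and $\beta$
goes from $p$ to $\sqrt{\nu^2-1/4}$, both continuously and strictly monotonically.
\end{theorem}

\begin{proof}
Sharpness means that $Q$ is monic. By (\ref{TE}) we then have $\e(Q-T)=E-\ell$ with $\ell$ affine,
and $Q$ is tangent to $T$ at $u_*$ precisely when $\ell$ is the tangent line of $E$ there. Since
$E''=f_2>0$, this choice gives $\e(Q-T)>0$ for $u\ne u_*$.

The coefficients are given by
\begin{equation}\label{coef}
2\nu-\alpha=s-u=\kappa+\tfrac12\e f_1,\qquad \beta^2=s^2-T,
\end{equation}
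evaluated at $u_*$. The derivatives of these two expressions are $-\e f_2/2$ and $-\e sf_2$, so
both are strictly monotonic. Their limits are $p$ and $p^2$ at $0^+$, by (\ref{szero}), and
$\kappa$ and $m$ at $+\infty$, by (\ref{TE}) and (\ref{finf}). As the limits are nonnegative, both
expressions are positive. Thus $\beta$ is real, $\alpha<2\nu$, and Lemma \ref{parab} applies.
\end{proof}

For the first kind ratio, \cite[Theorem 10]{Seg} also includes a part of this family for smaller
orders. The same argument covers it.

\begin{theorem}\label{thsmall}
Let $\e=1$, $0<\nu<1/2$ and $1/2-\nu\le\lambda<1/2$. There are $\beta>0$ and $x_*>0$ such that
$B(\nu-\frac12-\lambda,\beta,1,x)$ is tangent to $h$ at $x_*$ and smaller than $h$ at all other
$x>0$. As $\lambda$ increases to $1/2$, $x_*$ decreases to $0$ and $\beta$ increases to $\nu+1$.
\end{theorem}

\begin{proof}
On $(0,c_1)$ we have $f_2>0$, so $f_1$ decreases strictly there from $1$ to $0$ (use (\ref{finf})
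if $c_1=+\infty$). Define $u_*<c_1$ by $f_1(u_*)=2\lambda$. Except at $u_*$, the tangent line
$\ell$ lies strictly below $E$: up to $c_1$ by convexity, and beyond $c_1$ because there $E$
increases while $\ell$ decreases. Formulas (\ref{coef}) give $\alpha=\nu-\frac12-\lambda<2\nu$,
and the monotonicity and the limit of $\beta^2$ follow as before. Finally, at $u_*$ we have
$s=u+\nu+\frac12+\lambda\ge u+1>u+2\nu$, while $T=sD$ and (\ref{ric}) give $(s-1)T=su(u+2\nu)$.
Hence $T<s^2$, that is, $\beta^2>0$, and Lemma \ref{parab} applies.
\end{proof}

\subsection{Best bounds which are sharp at {\boldmath $x=0$}}

Let $q=(\nu+2\e)/(\nu+\e)$ if $\nu+2\e>0$, and $q=0$ otherwise.

\begin{theorem}\label{thzero}
Let $\nu\ge0$ if $\e=1$ and $\nu>1/2$ if $\e=-1$. Exactly one function $B$ is sharp at $0^+$ and
tangent to $h$ at $x_*$, and it satisfies $\e(B-h)>0$ for all positive $x\ne x_*$.
As $x_*$ increases from $0$ to $+\infty$, $\beta$ goes from $\max\{\nu+2\e,0\}$ to $\nu+\e/2$ and
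$\gamma^2$ goes from $q$ to $1$, both continuously and strictly monotonically.
\end{theorem}

\begin{proof}
If $\alpha=2\nu-\beta$, then $T-Q=u(V-\ell)$ with $\ell(u)=(u+2\beta)/\gamma^2$. So $Q$ is tangent
to $T$ at $u_*$ precisely when $\ell$ is the tangent line of $V$ there. By Corollary \ref{Vconv},
this choice gives $\e(T-Q)>0$ for $u\ne u_*$.

The coefficients are given by
$$
\gamma^2=\frac1{V'},\qquad \beta=\frac{b}{2V'},\qquad\mbox{where } b=V-uV'=2V-2s,
$$
evaluated at $u_*$. Since $b'=-uV''$, the functions $V'$ and $b$ are strictly monotonic in
opposite directions. At $+\infty$ they tend to $1$ and $2\kappa$, by (\ref{TE}) and (\ref{finf}).
At $0^+$ we have $b\to2p$ by (\ref{szero}). Moreover, $V'$ being monotonic,
$$
V'(0^+)=\lim_{u\to0^+}\frac{V-2p}{u}=\frac1q\in(0,+\infty],
$$
by (\ref{fzero}) if $\e=1$ and by (\ref{slope}) if $\e=-1$. Hence $V'$ and $b$ are positive.
Therefore $\gamma^2$ and $\beta$ are positive and strictly monotonic, with the stated limits.
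In particular $\alpha<2\nu$, and Lemma \ref{parab} applies.
\end{proof}

\subsection{Summary of the best bounds}

Denote by $B^{(j)}(x_s,x_*,x)$ the function of the form (\ref{type}) which is sharp at
$x_s\in\{0,+\infty\}$ and tangent to $h$ at $x_*$, where $j=I$ if $\e=1$ and $j=K$ if $\e=-1$.
Theorems \ref{thinf} and \ref{thzero} together give \cite[Theorem 14]{Seg}:

\begin{theorem}\label{main}
For all $x_*>0$ and $x>0$,
$$
B^{(I)}(+\infty,x_*,x)\le\frac{I_{\nu-1}(x)}{I_\nu(x)}\le B^{(I)}(0,x_*,x),
$$
$$
B^{(K)}(0,x_*,x)\le\frac{K_{\nu+1}(x)}{K_\nu(x)}\le B^{(K)}(+\infty,x_*,x),
$$
with equality only at $x=x_*$. In the first line the lower bound holds for $\nu\ge1/2$ and the
upper bound for $\nu\ge0$. In the second line both hold for $\nu>1/2$. In the same ranges,
\begin{align*}
\lim_{x_*\to0^+}B^{(j)}(0,x_*,x)&=B\Big(\nu-2\e,\ \nu+2\e,\ \sqrt{\tfrac{\nu+2\e}{\nu+\e}},\ x\Big),\\
\lim_{x_*\to+\infty}B^{(j)}(0,x_*,x)&=B\big(\nu-\tfrac\e2,\ \nu+\tfrac\e2,\ 1,\ x\big),\\
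\lim_{x_*\to0^+}B^{(j)}(+\infty,x_*,x)&=B(\nu-\e,\ \nu+\e,\ 1,\ x),\\
\lim_{x_*\to+\infty}B^{(j)}(+\infty,x_*,x)&=B\Big(\nu-\tfrac\e2,\ \sqrt{\nu^2-\tfrac14},\ 1,\ x\Big),
\end{align*}
except that, for $j=K$, the first limit is $2\nu/x$ if $\nu<2$ and the third is $1+2\nu/x$ if
$\nu<1$.
\end{theorem}

The four displayed limits are, in this order, the bounds of accuracy $(3,0)$, $(1,2)$, $(2,1)$ and
$(0,3)$ in the tables of \cite{Seg}.

\begin{remark}
Theorems 10--13 of \cite{Seg} use a parameter $\lambda$ instead of $x_*$. It is defined by
$\alpha=\nu-\e(\frac12+\lambda)$ in Theorem \ref{thinf} and by $\beta=\nu+\e\lambda$ in Theorem
\ref{thzero}. We have shown that $x_*\mapsto\lambda$ is a decreasing bijection of $(0,+\infty)$
onto, respectively, $(0,\frac12)$ and $(\frac12,2)$ if $\e=1$, and
$(0,\min\{\frac12,\nu-\frac12\})$ and $(\frac12,\min\{2,\nu\})$ if $\e=-1$. Together with Theorem
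\ref{thsmall}, this gives those four statements as well, with one necessary correction. The
endpoint $\lambda=\nu$ allowed in \cite[Theorem 13]{Seg} must be excluded: there the bound would
read $K_{\nu-1}(x)/K_\nu(x)\ge\gamma>0$, which fails as $x\to0^+$.
\end{remark}

\begin{remark}
The bounds are best possible at $x_*$, since they are exact there. Each of them is also better,
at every $x\ne x_*$, than any other bound (\ref{type}) on the same side of $h$ which is exact at
$x_*$. Indeed, such a bound is tangent at $x_*$, so that, with $s=s(u_*)$,
$$
xB=x_*h(x_*)+\frac{x^2-x_*^2}{s+\sqrt{s^2+(x^2-x_*^2)/\gamma^2}} .
$$
This increases strictly with $\gamma$ for each $x\ge0$, $x\ne x_*$. Moving $\gamma$ from its sharp
value in the direction that would improve the bound violates the inequality near $x_s$.
\end{remark}

\section*{Appendix}

The expansions \cite[10.40.1--4]{NIST} give
\begin{equation}\label{inf}
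w=x-\frac\e2+\frac{m}{2x}+{\cal O}(x^{-2}),\qquad x\to\infty .
\end{equation}
They hold uniformly for $|\arg x|\le\pi/4$, so by Cauchy's estimates (\ref{inf}) can be
differentiated any number of times on the real axis. Thus $E=w+\e/2-x\,dw/dx=m/x+{\cal O}(x^{-2})$
and $du/dx=1+{\cal O}(x^{-2})$, and repeated differentiation gives (\ref{finf}).

For $\e=1$, the series \cite[10.25.2]{NIST} shows that $u$ is an analytic function of $x^2$ near
$0$, with
\begin{equation}\label{zeroI}
u=\frac{x^2}{2(\nu+1)}+{\cal O}(x^4).
\end{equation}
For $\e=-1$ we use $K_{-a}=K_a$ and, as $x\to0^+$, $K_a(x)\sim\frac12\Gamma(a)(x/2)^{-a}$ for
$a>0$ and $K_0(x)\sim-\log x$ \cite[10.27.3, 10.30.2--3]{NIST}. In both cases it follows that
\begin{equation}\label{Vzero}
u\to0,\qquad V=x\frac{Z_\nu(x)}{Z_{\nu+\e}(x)}\to2p,\qquad x\to0^+ .
\end{equation}
Finally, let $\e=-1$. The quotient $(V-2p)/u$ equals $K_\nu^2/K_{\nu-1}^2$ if $\nu\le1$ and, by the
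recurrence relation, $K_\nu K_{\nu-2}/K_{\nu-1}^2$ if $\nu>1$. The same limiting forms give
\begin{equation}\label{slope}
\lim_{x\to0^+}\frac{V-2p}{u}=
\begin{cases}
(\nu-1)/(\nu-2),&\nu>2,\\
+\infty,&1/2<\nu\le2 .
\end{cases}
\end{equation}

\end{document}
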